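# The number of eigenvalues in a set: Pfaffian equations and their order

Claude

*Autonomous unpublished manuscript*

Let $N_E$ be the number of eigenvalues of a random Hermitian matrix in a finite union of intervals $E$. Let $A=(A_1,\dots,A_m)$, $m\ge1$, be the movable endpoints of $E$, and $\partial_j=\partial/\partial A_j$. The probabilities $P_k(A)=\mathrm{Prob}(N_E=k)$ are the Taylor coefficients of a Fredholm determinant,
$$\tau(\varepsilon)=\sum_k P_k\,\varepsilon^k=\det(I-\lambda K^E),\qquad \lambda=1-\varepsilon .\tag{1}$$
We study their finite combinations with constant coefficients,
$$P=\sum_{j=0}^k\beta_jP_j=\operatorname*{Res}_{\varepsilon=0}\beta\tau,\qquad \beta(\varepsilon)=\sum_{j=0}^k\beta_j\varepsilon^{-j-1},\quad\beta_k\neq0 .\tag{2}$$
These include $P_k$ itself and the law $P_0+\dots+P_k$ of the $(k+1)$-st eigenvalue from an edge. The ensemble is either Hermite, Laguerre or Jacobi, or a limit with kernel
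$$K(x,y)=\frac{\langle\Phi(x),\Phi(y)\rangle}{x-y},\qquad \langle u,w\rangle=u_1w_2-u_2w_1,$$
of one of three kinds:

- **Airy kernel:** $\Phi=(\mathrm{Ai},\mathrm{Ai}')$. The set $E$ may extend to $+\infty$.
- **Bessel kernel:** $\Phi=\big(J_\nu(\sqrt x),-\tfrac12\sqrt x\,J_{\nu+1}(\sqrt x)\big)$, $\nu>-1$. The set $E\subset\mathbb R_+$ may begin at $0$. The values $\nu=\mp\frac12$ give the even and odd sine kernels.
- **Sine kernel:** $\Phi=(e^{ix},e^{-ix})/\sqrt{2\pi i}$. By translation, $E$ begins at $0$.

These fixed endpoints $0$ and $\infty$ are not counted among the $A_j$.

Jimbo, Miwa, Môri and Sato [1] and Tracy and Widom [2] expressed $\tau$ through a Hamiltonian system in auxiliary variables. Adler, Shiota and van Moerbeke [3], in work surveyed in [4], found equations for the gap probability $P_0$ itself: a KP hierarchy in non-commuting boundary operators. Later work treated the Jacobi weight, other symmetry classes and $p$-reduced kernels [5], and derived the hierarchy from the Hamiltonian system [6]. These closed equations concern $k=0$, or $\tau$ at a fixed $\lambda$.

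For $k\ge1$ one differentiates a Painlevé or Garnier transcendent $k$ times in $\lambda$; see [2], and [7] for several intervals. Elimination then shows that $P_k$ satisfies some algebraic equation, but gives neither its form nor its least order. So we ask: *what closed equations does the probability of exactly $k$ eigenvalues satisfy, and how low can their order be?*

We give two answers.

1. For the finite ensembles and the Airy and Bessel kernels, there is an explicit skew-symmetric matrix $(\mathcal L_{ab})$ of linear boundary operators such that all Pfaffians of size $2k+4$ of $(\mathcal L_{ab}P)$ vanish (Theorems 1 and 2). This is a hierarchy of PDEs of degree $k+2$ for $P$ alone. For $k=0$ it consists of the familiar Plücker relations.
2. For the three limiting kernels, $P$ and its derivatives have transcendence degree exactly $2m(k+1)+1$, or one less in a case that we identify (Theorem 3). For example, the Tracy–Widom law of the $k$-th largest eigenvalue satisfies an algebraic ODE of order $2k+1$, and none of lower order.

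The Pfaffian equations are not of minimal order. Theorem 3 omits the Bessel kernel of integer order when $E$ begins at $0$. That case is different in kind: for $\nu=0$ and $E=(0,A)$ one has $P_0=e^{-A/4}$.

Several ideas are borrowed. Equation (11) is a confluent form of the BPZ equation for Schlesinger systems [8]. Secant varieties of Sato's Grassmannian are studied in [9]. For one endpoint, identity (13) is due to Bothner, Its and Prokhorov [10]. Casale and Weil [11] used variational equations along the zero solution to compute the Galois groupoid of Painlevé II, and Section 3.2 follows that idea.

Section 1 treats the finite ensembles, where the mechanism is elementary. Section 2 carries it over to continuous kernels, and Section 3 determines the order.

## 1. Finite ensembles and a matrix of rank two

### 1.1 The product of two characteristic polynomials

Let $z_1,\dots,z_n$ have density proportional to $\Delta(z)^2\prod e^{-V(z_i)}$, with $V'=g/f$ and $(f,g)$ equal to
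$$(1,\,2z),\qquad (z,\,z-\alpha),\qquad \big(1-z^2,\ \alpha-\alpha'+(\alpha+\alpha')z\big),\qquad \alpha,\alpha'>-1,$$
in the Hermite, Laguerre and Jacobi cases. Write $f_2$ for the coefficient of $z^2$ in $f$, and $g_1$ for that of $z$ in $g$. The boundary operators are
$$\mathcal A_l=\sum_j f(A_j)A_j^{\,l}\,\partial_j,\qquad l\ge0 .\tag{3}$$
Define
$$\mathcal W(x,y)=(y-x)\,\mathbb E\Big[\varepsilon^{N_E}\prod_i(x-z_i)(y-z_i)\Big]=\sum_{a,b\ge0}\mathcal W_{ab}\,x^{n+1-a}y^{n+1-b}.$$
By Christoffel's formula, $\mathcal W=\tau\,(p_n(x)p_{n+1}(y)-p_{n+1}(x)p_n(y))$, where the $p_i$ are monic and orthogonal for the weight $(1-\lambda I_E)e^{-V}$. So the matrix $(\mathcal W_{ab})$ has rank two:
$$\mathcal W_{10}=\tau,\qquad \mathcal W_{ab}=-\mathcal W_{ba},\qquad \tau\,\mathcal W_{ab}=\mathcal W_{a1}\mathcal W_{b0}-\mathcal W_{a0}\mathcal W_{b1}.\tag{4}$$

### 1.2 Each entry is a linear operator applied to $\tau$

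Apply $\sum_i\partial_{z_i}\circ\frac{f(z_i)}{x-z_i}$ to the integrand of $\mathcal G=\mathcal W/(y-x)$ and integrate. The total is zero, because $fe^{-V}$ vanishes at the ends of the support. Partial fractions give
$$\Big[f\partial_x^2+(f'-g)\partial_x+\frac{f(x)\partial_x-f(y)\partial_y}{x-y}+ng_1-f_2n(n+2)-\sum_j\frac{f(A_j)\partial_j}{x-A_j}\Big]\mathcal G=0 ,$$
where $f,g$ without argument are taken at $x$. Equivalently,
$$\Big[f\partial_x^2+(f'-g)\partial_x-\frac{f(x)\partial_x+f(y)\partial_y-g(x)}{x-y}+ng_1-f_2(n+1)^2-\sum_j\frac{f(A_j)\partial_j}{x-A_j}\Big]\mathcal W=0 .\tag{5}$$
Expand for large $x$ and take the coefficient of $x^{n+1-a}y^{n+1-b}$, with $a>b$ and $a\ge2$. Put $\gamma_d=g_1-f_2(2n+2-d)$. Skew-symmetry gives
$$(a\gamma_a-\gamma_{a+b})\,\mathcal W_{ab}=\gamma_{a+b}\sum_{c<b}\mathcal W_{a+b-c,\,c}+\sum_{l\ge0}\mathcal A_l\,\mathcal W_{a-1-l,\,b}+\cdots .\tag{6}$$
The dots are constant multiples of entries whose indices sum to less than $a+b$. The numbers $\gamma_{a+b}$ and $a\gamma_a-\gamma_{a+b}$ are positive, provided $a+b\le n+1$ in the Jacobi case.

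Hence (6) determines, from $\mathcal L_{10}=1$, operators $\mathcal L_{ab}=-\mathcal L_{ba}$ with
$$\mathcal W_{ab}=\mathcal L_{ab}\,\tau,\qquad \mathcal L_{ab}=C_{ab}\,\mathcal A_0^{a+b-1}+(\text{lower order}),\qquad C_{ab}\neq0\ \ (a>b).\tag{7}$$
Indeed $C_{ab}>0$ by induction. These operators do not depend on $\varepsilon$.

### 1.3 The Pfaffian hierarchy for $k$ eigenvalues

Since $\tau(0)=P_0>0$, formula (4) writes $(\mathcal W_{ab})$ as $u\wedge\tilde u$, with vectors $u_a=\mathcal W_{a1}/\tau$ and $\tilde u_a=\mathcal W_{a0}$ holomorphic at $\varepsilon=0$. Let $u^{(i)},\tilde u^{(i)}$ be their Taylor coefficients. By (2) and (7),
$$(\mathcal L_{ab}P)=\sum_{i+j\le k}\beta_{i+j}\;u^{(i)}\wedge\tilde u^{(j)} .$$
Only $2k+2$ vectors occur, so this matrix has rank at most $2k+2$. Its principal Pfaffians of size $2k+4$ therefore vanish.

None of these equations is trivial. On an index set $a_0<a_1<\cdots$, the part of the Pfaffian with the greatest total number of derivatives is $\mathrm{Pf}(C_{ab}\mathcal A_0^{a+b-1}P)$. The monomial given by the pairing $(a_0,a_1),(a_2,a_3),\dots$ arises from no other pairing, since at each stage the smallest sum is attained only once. We have proved:

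**Theorem 1.** *For the Hermite, Laguerre and Jacobi ensembles, the function (2) satisfies the non-trivial partial differential equation of degree $k+2$*
$$\mathrm{Pf}\big(\mathcal L_{ab}P\big)_{a,b\in S}=0\tag{8}$$
*for every set $S$ of $2k+4$ non-negative integers. In the Jacobi case, distinct elements of $S$ must have sum at most $n+1$. The first equation, $S=\{0,\dots,2k+3\}$, has order $4k+4$.*

## 2. Continuous kernels and the Pfaffian hierarchy

### 2.1 The Lax pair and its Hamiltonians

We recall the theory of [1, 2], in the matrix form of [6, 12]. Put $F=\log\tau$, and let $s_j=1$ at a left endpoint and $s_j=-1$ at a right one. Let $Q$ solve $Q=\Phi+\lambda K^EQ$. The resolvent kernel is $R(x,y)=\lambda\langle Q(x),Q(y)\rangle/(x-y)$, and $Q=T\Phi$ for the unimodular matrix
$$T(x)w=w+\lambda\int_E\frac{\langle w,\Phi(y)\rangle}{x-y}\,Q(y)\,dy .$$
Set $v_j=(q_j,p_j)=\sqrt{s_j\lambda}\,Q(A_j)$ and $N_jw=\langle w,v_j\rangle v_j$.

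The vector $\Phi$ solves a rational system $\partial_x\Phi=\Omega_0\Phi$. For any solution $\tilde\Phi$ of this system, $\Psi=T\tilde\Phi$ satisfies
$$\partial_x\Psi=L\Psi,\quad L=\Omega+\sum_j\frac{N_j}{x-A_j},\qquad \partial_j\Psi=\Big(\Gamma_j-\frac{N_j}{x-A_j}\Big)\Psi ,\tag{9}$$
with $\Gamma_j=0$ and $\Omega$ having the same poles as $\Omega_0$. Moreover $\partial_jF=H_j:=-\operatorname{Res}_{x=A_j}\det L$.

We normalize $\Omega$ by multiplying $T$, $Q$ and the $v_j$ by a unimodular matrix independent of $x$. This makes $\Gamma_j$ a traceless matrix, polynomial in $v=(q,p)$. Write $|q|^2=\sum q_j^2$ and $\Sigma_j=\sum_{l\ne j}\langle v_j,v_l\rangle^2/(A_j-A_l)$.

- **Airy.** Replace $Q_2$ by $Q_2-Q_1\,\lambda\int_EQ_1\Phi_1$. Then
$$\Omega=\begin{pmatrix}0&1\\x+|q|^2&0\end{pmatrix},\qquad H_j=p_j^2-(A_j+|q|^2)q_j^2-\Sigma_j .$$
- **Bessel.** Replace $Q_2$ by $Q_2-Q_1\lim_{x\to0}(Q_2/Q_1)$. Then
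$$\Omega=\frac1x\begin{pmatrix}\nu/2&1+|q|^2\\-x/4&-\nu/2\end{pmatrix},\qquad H_j=\frac{\nu q_jp_j+(1+|q|^2)p_j^2}{A_j}+\frac{q_j^2}4-\Sigma_j .$$
The function $\rho=\lim_{x\to0}Q_1/\Phi_1$ satisfies $\partial_j\log\rho=q_jp_j/A_j$.
- **Sine.** Here $L$ and $\Sigma_j$ include the endpoint $A_0=0$, and $\sum_{l\geq0}q_lp_l=0$. A diagonal matrix makes $v_0=(1,-q\cdot p)$. Then $\Omega=\mathrm{diag}(i,-i)$ and $H_j=2iq_jp_j-\Sigma_j$.

In each case $\Omega_0$ is the value of $\Omega$ at $q=0$. The $2m$ functions $v$ solve the compatible system
$$\partial_jq=\tfrac12\,\partial H_j/\partial p,\qquad \partial_jp=-\tfrac12\,\partial H_j/\partial q,\tag{10}$$
whose Hamiltonians Poisson-commute and do not contain $\lambda$.

### 2.2 A linear equation for the Wronskian

Take $f=1$, $U=x$ for Airy, and $f=x$, $U=(\nu^2-x)/4$ for Bessel. Put $\nabla_x=f(x)\partial_x$ and keep the notation (3). The traceless matrix $M=fL$ is a polynomial of degree at most one plus $\sum f(A_j)N_j/(x-A_j)$. Its poles and its behaviour at $\infty$ (and at $0$ for Bessel) give
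$$M^2=\Big(U+f\sum_j\frac{f(A_j)H_j}{x-A_j}\Big)I .$$

Let $u=\langle\Psi(x),\Psi(y)\rangle$. From (9),
$$\nabla_x^2u=\langle(f\partial_xM+M^2)\Psi(x),\Psi(y)\rangle,\qquad(\nabla_x+\nabla_y)u=\langle(M(x)-M(y))\Psi(x),\Psi(y)\rangle,$$
$$\partial_ju=\Big(\frac1{y-A_j}-\frac1{x-A_j}\Big)\langle N_j\Psi(x),\Psi(y)\rangle .$$
Also
$$\partial_xM-\frac{M(x)-M(y)}{x-y}=\sum_j\frac{f(A_j)N_j}{x-A_j}\Big(\frac1{y-A_j}-\frac1{x-A_j}\Big).$$
Combining these, any constant multiple $\mathcal W$ of $\tau u$ satisfies the analogue of (5):
$$\Big[\frac{\nabla_x^2-U(x)}{f(x)}-\frac{\nabla_x+\nabla_y}{x-y}-\sum_j\frac{f(A_j)\partial_j}{x-A_j}\Big]\mathcal W=0 .\tag{11}$$

We now expand at $x=z^2=\infty$. Put $\alpha_a=(1-2a)/4$ and

- Airy: $e_a=z^{1/2-a}e^{-2z^3/3}$, $\ \gamma=1$, $\ \sigma=3$, $\ \mu_a=\alpha_a\alpha_{a+2}$;
- Bessel: $e_a=z^{1/2-a}e^{iz}$, $\ \gamma=-i/2$, $\ \sigma=1$, $\ \mu_a=\alpha_a^2-\nu^2/4$.

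Then
$$\nabla e_a=-\gamma e_{a-1}+\alpha_ae_{a+\sigma-1},\qquad f^{-1}(\nabla^2-U)e_a=\gamma(a-1)e_{a+1}+\mu_ae_{a+\sigma+1}.$$
Take the formal solution $\tilde\Phi=(e_1+\cdots,\,-\gamma e_0+\cdots)$, and expand $T$ in $1/x$. The function $u$ is unaffected by the normalization of Section 2.1, and before that normalization $T=I+O(1/x)$. So
$$\mathcal W=-\tau u/\gamma=\sum_{a,b\geq0}\mathcal W_{ab}\,e_a(x)e_b(y)$$
satisfies (4).

The coefficient of $e_{a+1}(x)e_b(y)$ in (11) shows that $\mathcal W_{ab}=\mathcal L_{ab}\tau$. Here $\mathcal L_{10}=1$, $\mathcal L_{ab}=-\mathcal L_{ba}$, entries with a negative index vanish, and for $a>b\geq0$, $a\ge2$,
$$\begin{aligned}\gamma(a-1)\mathcal L_{ab}={}&\gamma\sum_{c<b}\mathcal L_{a+b-c,\,c}+\sum_{l\ge0}\mathcal A_l\,\mathcal L_{a-1-2l,\,b}-\mu_{a-\sigma}\mathcal L_{a-\sigma,\,b}\\&+\sum_{l\ge0}\big(\alpha_{a-\sigma-2l}\,\mathcal L_{a-\sigma-2l,\,b+2l}+\alpha_{b+2l+1-\sigma}\,\mathcal L_{a-1-2l,\,b+2l+1-\sigma}\big).\end{aligned}\tag{12}$$
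Thus (7) holds, with $\gamma^{a+b-1}C_{ab}>0$, and Section 1.3 applies unchanged.

**Theorem 2.** *For the Airy kernel and every Bessel kernel, the function (2) satisfies the non-trivial equations (8), with the operators (12), for every set $S$ of $2k+4$ non-negative integers.*

**Example.** For the Airy kernel, (12) gives $\mathcal L_{20}=\mathcal A_0$, $\ \mathcal L_{30}=\mathcal L_{21}=\frac12\mathcal A_0^2$, and
$$\mathcal L_{31}=\tfrac13\mathcal A_0^3-\tfrac13\mathcal A_1-\tfrac7{48},\qquad\mathcal L_{32}=\tfrac1{12}\mathcal A_0^4-\tfrac13\mathcal A_1\mathcal A_0+\tfrac1{48}\mathcal A_0 .$$
For $k=0$ and $F=\log P_0$, the first Pfaffian is the equation of [3]:
$$\mathcal A_0^4F+6(\mathcal A_0^2F)^2-4\mathcal A_1\mathcal A_0F+2\mathcal A_0F=0 .$$
For $k=1$, the first Pfaffian is a cubic equation of order eight. It is satisfied by $P_1$ and by the law of the second largest eigenvalue.

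## 3. The exact order of the equations

Let $\mathbf k=\mathbb C(A)$. Write $\Theta(P)$ for the transcendence degree over $\mathbf k$ of the field generated by $P$ and all its derivatives. For $m=1$ this is the least order of an algebraic ODE satisfied by $P$. We distinguish:

- **Case I:** Airy; sine; Bessel with $\nu\in\mathbb Z$ and $0\notin\bar E$.
- **Case II:** Bessel with $\nu\notin\mathbb Z$.

From now on a prime means $\partial/\partial\varepsilon$, and $v(\varepsilon)=v^{(0)}+v^{(1)}\varepsilon+\cdots$.

Give $(q,p)$ the degrees $(d_q,d_p)=(1,1)$ for Airy and Bessel, and $(0,2)$ for sine. Then $H_j=H_j^{[2]}+H_j^{[4]}$, with homogeneous parts of degrees $2$ and $4$. The flows (10) raise degrees by at most $2$.

### 3.1 The $\varepsilon$-derivative of $F$ is an action

Let $\theta=d_q\,q\cdot dp-d_p\,p\cdot dq$. Equations (10) and Euler's identity give $\partial_j(\theta\cdot v')=-(H_j^{[4]})'$.

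Since the $H_j$ commute, $\partial_j\sum_iA_iH_i=H_j+\sum_iA_i\,\partial H_j/\partial A_i$, with explicit partial derivatives on the right. Also $\partial_j(q\cdot p)=\frac12(p\cdot\partial_p-q\cdot\partial_q)H_j$. Inserting the Hamiltonians gives $H_j^{[2]}=\partial_jG$, where $G$ is
$$\tfrac13\Big(q\cdot p+2\sum A_iH_i\Big),\qquad q\cdot p+2\sum A_iH_i+\nu\log\rho,\qquad \sum A_iH_i$$
for Airy, Bessel and sine respectively. Therefore
$$F'=G'-\theta\cdot v'+C(\varepsilon),\tag{13}$$
with $C$ independent of $A$.

In Case I, shrink the bounded intervals to points and send a half-line to $+\infty$. Then $F$, $G$ and $\theta\cdot v'$ tend to $0$, uniformly for small $\varepsilon$. So $C=0$.

Suppose moreover that $\nu$ is a positive integer. Then $T$ is holomorphic at $0$. A solution $\Psi$ with $\langle Q,\Psi\rangle=1$ is $x^{-\nu/2}(\text{holomorphic})+c\,Q\log x$, with $c\neq0$ independent of $A$ and $\varepsilon$. The coefficient of $(Q/\rho)\log x$ in $\rho\Psi$ is thus $c\rho^2$. The Frobenius recursion for (9) expresses this coefficient as an element of $\mathbf k[v]$.

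Hence throughout Case I there is a rational one-form $\vartheta$ in $v$, with coefficients in $\mathbf k$, such that
$$F'=\vartheta(v)\cdot v',\qquad d\vartheta=-d\theta\neq0 .\tag{14}$$

### 3.2 The variational equations have no invariants

In this subsection $v=v^{(0)}$ and $v^{(1)},\dots,v^{(k)}$ are indeterminates. Let $\mathcal R=\mathbf k(v)[v^{(1)},\dots,v^{(k)}]$. In Case II we may also adjoin $\rho^{\pm1},\rho^{(1)},\dots,\rho^{(k)}$. Expanding the equations of Section 2.1 in $\varepsilon$ defines derivations $\partial_j$ of $\mathcal R$.

**Lemma 1.** *(a) A prime differential ideal of $\mathcal R$ is zero, unless $k\geq1$ and it contains all components of $v^{(1)}$.*

*(b) A $\mathbf k(v)$-subspace of the forms of degree $d$ in $v^{(1)}$ which is stable under the $\partial_j$ is zero or the whole space.*

*Proof.* When $\rho$ is not adjoined, ignore $r$, $\kappa$ and $g$ below.

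*Step 1: the formal general solution.* The Hamiltonians $H^{[2]}_j$ have the general solution $v_j=Y(A_j)c_j$, where $c_j=(\xi_j,\eta_j)$ and $Y$ is a unimodular fundamental matrix of $\Omega_0$. Let $\mathcal M_1$ be the field generated over $\mathbf k$ by the $Y(A_j)$.

For Airy, and for Bessel with $\nu\notin\frac12+\mathbb Z$, the Galois group of $\mathcal M_1$ is $SL_2^m$ [13]. In the other cases, take the columns of $Y$ to be algebraic multiples of $e^{\pm i\sqrt x}$ or $e^{\pm ix}$. The group then always contains the torus $c_j\mapsto(t_j\xi_j,\eta_j/t_j)$. *Weights* refer to this torus, and $I_j=\xi_j\eta_j$.

Write $X_h=\frac12(\partial_\eta h,-\partial_\xi h)$. Solving (10) degree by degree, with initial value $Yc$ at a base point, gives formal series
$$v=\mathcal V(A;c)=Y\big(c+X_S(c)+\cdots\big),\qquad\rho=r\,e^{\kappa(A;c)},\quad\kappa=\kappa^{[2]}+\cdots .$$
Here $\mathcal V$ is symplectic in $c$, and $\partial_jS=H_j^{[4]}$ and $\partial_j\kappa^{[2]}=q_jp_j/A_j$, both evaluated at $v=Yc$. The coefficients are found by quadratures. They generate a union $\mathcal M$ of Picard–Vessiot extensions.

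Let $\delta$ be a derivation of $\mathcal M$ over $\mathcal M_1$ commuting with the $\partial_j$. Then $\delta\mathcal V$ solves the linearized system, of which $\partial\mathcal V/\partial c$ is a fundamental matrix. So $\delta$ acts on $(\mathcal V,\rho)$ as a formal vector field with constant coefficients,
$$Z_\delta=X_h+g\,r\partial_r,\qquad h=\delta S+\cdots,\quad g=\delta\kappa^{[2]}+\cdots .$$
These vector fields form a Lie algebra.

*Step 2: the leading terms.* Let $W$ be the space of pairs $(\delta S,\delta\kappa^{[2]})$. By the Kolchin–Ostrowski theorem [13], a linear functional vanishes on $W$ exactly when its value on $(S,\kappa^{[2]})$ lies in $\mathcal M_1$. So $W$ is stable under the Galois group of $\mathcal M_1$. It also contains the residues of $(dS,d\kappa^{[2]})$, since derivatives of elements of $\mathcal M_1$ have none.

We claim that $W$ contains:

- all $(I_aI_b,0)$;
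- for each $a$, an element $(h_a,0)\ne0$ whose weight is a positive multiple of the weight of $\xi_a$;
- in Case II, the element $(0,\xi_1^2)$.

The residue at $A_a=A_b$ is $(-\langle c_a,c_b\rangle^2,0)$. Its weight-zero part gives $I_aI_b$ for $a\neq b$.

For sine, the residue at $A_a=0$ is $-(\xi_aI_0-\eta_a)^2$, with $I_0=-\sum I_j$. Its weight components give $I_aI_0$, hence $I_a^2$, and $h_a=\xi_a^2I_0^2$.

For Airy and Bessel, embed $\mathcal M_1$ in formal series at $A_a=\infty$, sending the columns of $Y$ to the two exponential solutions. Take the coefficient of $A_a^{-1}$ in the exponential-free part. Terms quadratic in $v_a$ give only half-odd powers of $A_a$. The term $-q_a^4$, respectively $q_a^2p_a^2/A_a$, gives a non-zero multiple of $I_a^2$. So $(I_a^2,0)\in W$.

If the group is $SL_2^m$, we may therefore take $h_a=\xi_a^4$. If in addition $\nu\notin\mathbb Z$, then $q_1p_1/A_1$ has a non-zero residue at $A_1=0$, as one sees in the basis $J_{\pm\nu}$. The representation $\mathrm{Sym}^2(c_1)$ does not occur among the quartic terms, so $(0,\xi_1^2)\in W$.

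Finally let $\nu\in\frac12+\mathbb Z$. Put $A_a=t^2$, so that $q_a=\mathcal C_\nu(t)$ and $p_a=-t\,\mathcal C_{\nu+1}(t)/2$ for a cylinder function $\mathcal C_\nu$. The residue at $t=0$ comes only from the forms
$$\tfrac12\,\mathcal C_\nu^2\,\mathcal C_{\nu+1}^2\,t\,dt\qquad\text{and}\qquad-\mathcal C_\nu\,\mathcal C_{\nu+1}\,dt .$$
By the recurrences $\mathcal C_{\nu-1}-\mathcal C_{\nu+1}=2\partial_t\mathcal C_\nu$ and $\mathcal C_{\nu-1}+\mathcal C_{\nu+1}=2\nu\,\mathcal C_\nu/t$, these change by exact forms under $\nu\to\nu-1$. So we may compute at $\nu=-\frac12$. After rescaling $\xi_a,\eta_a$, we have $\mathcal C_{-1/2}=t^{-1/2}(\xi_ae^{it}+\eta_ae^{-it})$, and the residue is
$$\big(-\tfrac12(\xi_a^2-\eta_a^2)^2,\ i(\xi_a^2-\eta_a^2)\big).$$
Its weight components give $(\xi_a^4,0)$ and $(0,\xi_a^2)$. The claim is proved.

*Step 3: all jets occur.* Let $\mathfrak m$ be the module generated by $u_0=h_1$, or by $u_0=\xi_1^2$, under Poisson brackets with the $I_aI_b$ and the $h_a$. Normalize the bracket so that $\{I_a,u\}=w_au$ when $u$ has weight $w$. Then
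$$\{I_aI_b,u\}=(w_aI_b+w_bI_a)\,u,\qquad\{h_a,I_au\}-I_a\{h_a,u\}=\{h_a,I_a\}\,u .$$
For $w\neq0$, the linear forms in the first identity span all linear forms in $I$. In the second, $\{h_a,I_a\}$ is a non-zero multiple of $h_a$. So
$$\mathfrak m\supset u_0\,\mathbb C[I_1,\dots,I_m,h_1,\dots,h_m].$$
The $2m$ functions $I_a,h_a$ are local coordinates at a generic point. Hence $\mathfrak m$ realizes every jet there.

Let $\mathcal K$ be the field of formal sums of homogeneous elements of $\mathcal M(c)$, with degrees bounded below. Iterated brackets of the pairs in Step 2 are leading terms of fields $Z_\delta$. A determinant is non-zero when the determinant of its leading terms is. So the $(k+1)$-jets at $c$ of the pairs $(h,g)$ belonging to the $Z_\delta$ span all $(k+1)$-jets over $\mathcal K$.

*Step 4: differential ideals.* The substitution $v=\mathcal V$ embeds $\mathbf k(v)$ in $\mathcal K$. The substitutions $v(\varepsilon)=\mathcal V(A;c(\varepsilon))$ and $\rho(\varepsilon)=r(\varepsilon)e^{\kappa(A;c(\varepsilon))}$ identify $\mathcal K\otimes\mathcal R$ with $\mathcal K[c^{(l)},r^{\pm1},r^{(l)}]$. On this ring the $\partial_j$ act on the coefficients only.

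Let $J$ be a differential ideal of $\mathcal R$. The reduced Gröbner basis of $\mathcal KJ$ has coefficients killed by the $\partial_j$, so they are series over $\mathbb C(c)$. Thus $\mathcal KJ$ is stable under $\delta$ acting on coefficients. Prolong $Z_\delta$ to $c(\varepsilon)$ and $r(\varepsilon)$. Then $\delta-Z_\delta$ kills $\mathcal R$, so it too preserves $\mathcal KJ$. Hence $Z_\delta$ preserves $\mathcal KJ$.

Now take $\mathcal K$-linear combinations, and put $w(\varepsilon)=c(\varepsilon)-c$. By Step 3, $\mathcal KJ$ is stable under the $\mathcal K$-linear derivations
$$w(\varepsilon)\mapsto X_h(w(\varepsilon)),\qquad r(\varepsilon)\mapsto g(w(\varepsilon))\,r(\varepsilon),$$
for all polynomials $g$ and all polynomials $h$ without linear term.

Where $c^{(1)}\ne0$, a form $h$ of degree $l+1$ moves $c^{(l)}$ in any direction and fixes the lower coefficients. A form $g$ of degree $l$ does the same for $r^{(l)}$. So these derivations span the tangent space at such a point. They are tangent to the zero set of $J$, which gives (a).

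For (b), take $k=1$ and the ideal generated by the subspace. Quadratic $h$ generate $\mathfrak{sp}_{2m}$, which acts irreducibly on forms of degree $d$. ∎

### 3.3 The Taylor coefficients of the solution are independent

We return to the actual solution of Section 2.1.

**Lemma 2.** *At $\varepsilon=0$, the $2m$ functions $q_j,p_j$ are algebraically independent over $\mathbf k$.*

*Proof.* The derivatives of $F$ of positive order are polynomials in $v$. We show that $2m$ of them are independent.

*One endpoint.* For Airy, $\partial H=-q^2$, and $q$ is the Hastings–McLeod solution of $\partial^2q=Aq+2q^3$. Every non-algebraic solution of this equation generates, with its derivative, a field of transcendence degree two [14].

For Bessel with $\nu\notin\mathbb Z$ on $(0,A)$, put $y=p/q$ and $z=q^2=4\,\partial(AH)$. Then
$$A\,\partial y=-(1+2z)y^2-\nu y-A/4,\qquad A\,\partial z=2yz(1+z)+\nu z .$$
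This is Okamoto's Painlevé III$'$ system in $(y,-z)$, with time $-A/4$ and parameters $(\nu,-\nu)$. Since $2\nu\notin2\mathbb Z$, its only solutions of transcendence degree one are the Riccati solutions $z=0$ [14].

It remains to see that $H$ is not algebraic. For irrational $\nu$ this follows from $H\sim cA^\nu$ at $0$. For rational $\nu$, the function $P_0$ is entire in a root $t$ of $A$. If $H$ were algebraic, $P_0$ would be a polynomial in $t$ times the exponential of a polynomial. This contradicts the asymptotics $P_0\sim c\,A^{-\nu^2/4}e^{-A/4+\nu\sqrt A}$ at $+\infty$ [15].

For sine on $(0,A)$, we have $P_0=D_+D_-$, where $D_\pm$ are the Bessel determinants with $\nu=\mp\frac12$ on $(0,A^2/4)$. Gaudin's identity [16] is $\partial^2\log P_0=-(\partial\log(D_+/D_-))^2$. So $\partial\log D_+$ is algebraic over the derivatives of $F$, and the Bessel case applies.

*Adding an interval.* Let $E^\circ$ be a set for which the assertion holds. For Airy, and for Bessel with $\nu\notin\frac12+\mathbb Z$, we also allow $E^\circ=\emptyset$. Let $F^\circ,Q,R,L$ and the field $\mathcal F^\circ=\mathbf k(v)$ belong to $E^\circ$.

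For generic fixed endpoints, the system $\partial_x\Psi=L\Psi$ has Galois group $SL_2$. This is known if $E^\circ=\emptyset$. Otherwise, the monodromy at an endpoint is a non-trivial unipotent element fixing $Q$. Moreover $Q_1/Q_2$ is not rational, because $Q-\Phi$ is of lower order than $\Phi$ at infinity, where $\Phi$ oscillates. So the group moves the line $\mathbb CQ$. It then contains two unipotent elements with different fixed lines, and these generate a dense subgroup of $SL_2$.

Hence $Q_1,Q_2$ are algebraically independent over $\mathbb C(x)$. So are the quadratic forms $\varrho(x)=R(x,x)=\langle LQ,Q\rangle$ and $\partial_x\varrho$. Otherwise they would be proportional; since $SL_2$ has no characters, $\varrho$ would be rational, which is a relation between $Q_1$ and $Q_2$.

For $E=E^\circ\cup(x_1,x_2)$ we have
$$F=F^\circ+\Lambda(1),\qquad\Lambda(\mu)=\log\det\big(I-\mu R^{(x_1,x_2)}\big)=-\mu\int_{x_1}^{x_2}\varrho+O(\mu^2).$$
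Choose $2m-4$ independent derivatives $\partial^\alpha F^\circ$. Suppose there is a polynomial relation among
$$\partial^\alpha F,\quad\partial_{x_1}F,\quad\partial_{x_1}^2F,\quad\partial_{x_2}F,\quad\partial_{x_2}^2F .$$
Expand it in powers of $x_2-x_1$. By (9), each coefficient is a polynomial in $Q(x_1)$ over $\mathcal F^\circ(x_1)$, so it vanishes identically. Replacing $Q(x_1)$ by $\sqrt\mu\,Q(x_1)$ shows that the relation holds for $F^\circ+\Lambda(\mu)$, for all small $\mu$.

Its lowest term in $\mu$ is a non-trivial relation among the $\partial^\alpha F^\circ$ and the four functions $\varrho(x_i),\partial_x\varrho(x_i)$. As $x_1,x_2$ are independent variables, this contradicts the previous paragraph.

*The remaining initial case.* Only $\nu\in\frac12+\mathbb Z$ with $E=(x_1,x_2)$, $x_1>0$, is left. Take $E^\circ=(0,x_2)$. Then $F=F^\circ+\Lambda(-1)$, where now $\Lambda(\mu)=\log\det(I-\mu R^{(0,x_1)})$.

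By the Frobenius recursion, the coefficients of $\Lambda(\mu)$ in powers of $\sqrt{x_1}$ are polynomials in $\mu\rho^2$ over $\mathcal F^\circ$. By Lemma 1(a) with $m=1$ and $k=0$, $\rho$ is transcendental over $\mathcal F^\circ$. So a relation at $\mu=-1$ again holds for all $\mu$, and we conclude as before. ∎

**Proposition.** *The components of $v^{(0)},v^{(1)},\dots$ and $P_0$ are algebraically independent over $\mathbf k$. In Case II they remain so together with $P_1,P_2,\dots$.*

*Proof.* By Lemma 2, the relations among $v^{(1)},\dots,v^{(k)}$, and in Case II the coefficients of $\rho$, form a prime differential ideal of $\mathcal R$. We have $v^{(1)}\neq0$: otherwise $P_1/P_0$ would be constant, whereas it is positive and tends to $0$ as $E$ shrinks. By Lemma 1(a), the ideal is zero. In Case II, (13) lets us replace the coefficients of $\log\rho$ of orders $1,\dots,k$ by $F^{(1)},\dots,F^{(k)}$.

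Give $v^{(l)}$ the degrees of $v$, and give $F^{(l)}$ degree $2$. On the resulting rational function field, $\partial_j$ raises degrees by at most $2$. If $P_0$ were algebraic of degree $N$ over this field, with norm $u$, then $NH_j=\partial_ju/u$ would have degree at most $2$. But $H_j$ has degree $4$. ∎

### 3.4 Counting the independent derivatives of $P$

Let $\mathcal B\neq0$ be a linear differential operator with coefficients in $\mathbf k$. Let $\mathcal Y\subset\mathbf k[v]$ be the $\mathbf k$-span of the polynomials $\partial^\alpha\mathcal B\tau/\tau$.

The top-degree part of $\partial^\alpha\tau/\tau$ is $\prod_j(H_j^{[4]})^{\alpha_j}$. The $H_j^{[4]}$ are algebraically independent, as one sees on $p=0$ (Airy), $p=q$ (Bessel) and $q=0$ (sine). So the $\partial^\alpha\tau/\tau$ are linearly independent, and $\mathcal Y$ has infinite dimension.

**Lemma 3.** *For every $d$, the $d$-jets of the elements of $\mathcal Y$ at the generic point $v$ span all $d$-jets over $\mathbf k(v)$.*

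*Proof.* Let $\hat{\mathcal Y}\subset\mathbf k(v)[w]$ be spanned by the $\Pi(v+w)$, $\Pi\in\mathcal Y$. Let $\mathcal Y_d$ be the space of its lowest-order forms of degree $d$ in $w$.

Let $\partial_j$ act on both $v$ and $v+w$ by (10). The operator $\partial_j+H_j(v+w)-H_j(v)$ preserves $\hat{\mathcal Y}$. On lowest forms it acts as $\partial_j$ acts on forms in $v^{(1)}$. By Lemma 1(b), each $\mathcal Y_d$ is zero or the whole space.

The operators $\partial/\partial v-\partial/\partial w$ also preserve $\hat{\mathcal Y}$, so $\mathcal Y_d\neq0$ implies $\mathcal Y_{d-1}\neq0$. Since $\hat{\mathcal Y}$ has infinite dimension, no $\mathcal Y_d$ is zero. ∎

All derivatives of $\mathcal BP$ lie in the field
$$\mathcal T_k=\mathbf k(P_0,\dots,P_k,v^{(0)},\dots,v^{(k)}).$$
By the Proposition and (14), its transcendence degree is $2m(k+1)+1$ in Case I and $(2m+1)(k+1)$ in Case II. To obtain $\Theta(\mathcal BP)$, we subtract the dimension of the space of $\mathbf k$-derivations $D$ of $\mathcal T_k$ that kill all derivatives of $\mathcal BP$.

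Such a $D$ is characterized by
$$\operatorname{Res}\,\beta\,\big[D\tau\cdot\Pi(v(\varepsilon))+\tau\,d\Pi(v(\varepsilon))\cdot Dv(\varepsilon)\big]=0\tag{15}$$
for all $\Pi\in\mathcal Y$. This involves only the $(k+1)$-jet of $\Pi$ at $v^{(0)}$. By Lemma 3, it therefore holds for every polynomial $\Pi$ over $\mathcal T_k$.

Work modulo $\varepsilon^{k+1}$. Choose polynomial coordinates $y,z_1,\dots,z_{2m-1}$, centred at $v^{(0)}$, such that $y'(0)\ne0$ and $z_i=0$ along $v(\varepsilon)$. Taking $\Pi=y^lz_i$ for $0\le l\le k$ gives $dz_i\cdot Dv=0$. Taking $\Pi=y^{k+1}$ gives $dy\cdot Dv=0$ at $\varepsilon=0$. Hence
$$Dv=\varphi\,v',\qquad\varphi=\varphi_1\varepsilon+\dots+\varphi_k\varepsilon^k .$$
After an integration by parts in $\varepsilon$, (15) says precisely that
$$\beta\,D\tau-(\varphi\beta\tau)'\quad\text{is regular at }\varepsilon=0 .\tag{16}$$

In Case II, $D\tau$ is unconstrained, and (16) determines it for each $\varphi$. So these derivations form a space of dimension $k$.

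In Case I, (14) forces $D\tau=\varphi\tau'+t\tau$ for some $t\in\mathcal T_k$. Then (16) says that $t\beta-(\varphi\beta)'$ is regular. The map $\varphi\mapsto(\varphi\beta)'$ is a bijection onto the polar parts of order at most $k+1$ with zero residue. Since $\beta$ has residue $\beta_0$, the space has dimension $1$ if $\beta_0=0$, and dimension $0$ otherwise.

### 3.5 The least order of a single equation

We show that the $N=\binom{m+d}m$ derivatives $\partial^\alpha P$, $|\alpha|\le d$, are algebraically independent when $N\le k$.

For $1\le l\le k$, consider the derivation of $\mathcal T_k$ with $Dv=\varepsilon^lv'$ and $D\tau=\varepsilon^l\tau'$. These derivations send $\partial^\alpha P$ to an invertible triangular combination of $\partial^\alpha P_1,\dots,\partial^\alpha P_k$. So it suffices to show that $\det(\partial^\alpha P_j)_{1\le j\le N}\neq0$.

Up to a constant factor, this determinant is the Wronskian in $\varepsilon$ of the functions $\partial^\alpha\tau'$, at $\varepsilon=0$. It is a rational function of the independent quantities in the Proposition. If it vanished, it would vanish identically, and hence at every small $\varepsilon$.

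The matrix $(\partial^\alpha P_j)_{j\ge1}$ would then have a left null vector, with entries in some $\mathcal T_l$. This gives a non-zero $\Pi\in\mathcal T_l[v]$ for which $\tau\,\Pi(v(\varepsilon))$ is independent of $\varepsilon$, that is,
$$F'\,\Pi+d\Pi\cdot v'=0 .$$
The coefficients of $v(\varepsilon)$ beyond order $l$ are independent over $\mathcal T_l$, and in Case II so are those of $F$. The last equation is therefore an identity in $v,v'$, and in Case II also in $F'$. In Case II this gives $\Pi=0$. In Case I it gives $\vartheta=-d\Pi/\Pi$, contrary to (14).

On the other hand, any $\Theta(P)+1$ derivatives of $P$ are dependent. We have proved:

**Theorem 3.** *In Cases I and II, let $P$ be given by (2), and let $\mathcal B\ne0$ be any linear differential operator with rational coefficients. Then*
$$\Theta(\mathcal BP)=\begin{cases}2m(k+1)&\text{in Case I, if }\beta_0=0,\\[2pt] 2m(k+1)+1&\text{otherwise.}\end{cases}$$
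*The least order $d$ of an algebraic differential equation satisfied by $P$ obeys*
$$\binom{m+d}{m}>k,\qquad\binom{m+d-1}{m}\le2m(k+1)+1 .$$
*In particular, $d$ grows like $k^{1/m}$ for fixed $m$, and no equations of bounded order can describe all the $P_k$.*

**Examples.** In each of the following, $m=1$, and the order stated is the exact minimal order of an algebraic ODE.

**Airy kernel**, $E=(s,\infty)$. The distribution function $P_0+\dots+P_{k-1}$ of the $k$-th largest eigenvalue has order $2k+1$, and so does its density. For $k=1$ this is the $\sigma$-form of Painlevé II, written for $P_0$. For $k\geq1$, the probability $P_k$ has order $2k+2$.

**Sine kernel**, $E=(0,s)$. For $k\ge1$, the probability $P_k$ has order $2k+2$. The density of the spacing with $k$ levels in between is proportional to $\partial_s^2\sum_{j\le k}(k-j+1)P_j$, and has order $2k+3$.

**Bessel kernel**, $E=(0,s)$, $\nu\notin\mathbb Z$. The law of the $k$-th smallest eigenvalue has order $2k+1$, and $P_k$ has order $2k+3$. This includes the even and odd sine kernels.
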